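# Global gradient dominance and linearly convergent policy search for LQG control

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, Li, Ni and Zhang characterized optimal continuous-time LQG controllers by the identical vanishing of a transfer matrix. From it they derived a sublinearly convergent method whose controller order grows with the iteration count. We make their certificate finite and quantitative. Once a fixed bank of input and output filters is attached to a controller, the squared natural gradient bounds the optimality gap, with one constant for all stabilizing controllers of all orders. This yields a policy gradient method that converges linearly to the exact optimum from every stabilizing controller, with iterates of order at most the plant order. We also show that a full-order second-order stationary point is optimal whenever its hidden modes are simple.

## 1. Setting and previous results

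Consider
$$\dot x=Ax+Bu+w,\qquad y=Cx+v,\qquad x\in\mathbb R^n,\ u\in\mathbb R^m,\ y\in\mathbb R^p .$$
The noises $w,v$ are independent and white, with intensities $W\succeq0$ and $I$. The cost is the long-run mean of $x^\top Qx+|u|^2$, where $Q\succeq0$. Other positive definite input weights and measurement noise intensities reduce to this case by rescaling. We assume that $(A,B)$ and $(A,W^{1/2})$ are stabilizable, and that $(C,A)$ and $(Q^{1/2},A)$ are detectable.

A controller $K=(A_K,B_K,C_K)$ of order $q\ge0$ is the system $\dot\xi=A_K\xi+B_Ky$, $u=C_K\xi$. It is *stabilizing* if
$$\mathcal A=\begin{bmatrix}A&BC_K\\B_KC&A_K\end{bmatrix}$$
is Hurwitz. In that case put $W_K=\operatorname{diag}(W,B_KB_K^\top)$ and $Q_K=\operatorname{diag}(Q,C_K^\top C_K)$, and let
$$\mathcal A\Sigma+\Sigma\mathcal A^\top+W_K=0,\qquad \mathcal A^\top P+P\mathcal A+Q_K=0. \tag{1}$$
The cost is $J(K)=\operatorname{tr}(Q_K\Sigma)$. Set $J=\infty$ for nonstabilizing controllers. Let $J^*$ be the minimum over all orders, and call $K$ *optimal* if $J(K)=J^*$.

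Write $\Sigma_1,\Sigma_2$ for the block columns of $\Sigma$, and $P_1,P_2$ for the block rows of $P$. Set
$$\mathcal B=\Sigma_1C^\top+\begin{bmatrix}0\\B_K\end{bmatrix},\qquad \mathcal C=B^\top P_1+[\,0\ \ C_K],\qquad \Phi(s)=(sI-\mathcal A)^{-1}.$$
The gradient of $J$ is [3]
$$\nabla_{A_K}J=2P_2\Sigma_2,\qquad\nabla_{B_K}J=2P_2\mathcal B,\qquad\nabla_{C_K}J=2\mathcal C\Sigma_2. \tag{2}$$
Finally, define
$$H(s)=\begin{bmatrix}\mathcal C\\P_2\end{bmatrix}\Phi(s)\,[\,\mathcal B\ \ \Sigma_2],\qquad H_{11}(s)=\mathcal C\Phi(s)\mathcal B .$$

**Known certificates and landscape results.**

- Tang, Zheng and Li [3] proved that minimal stationary points of order $n$ are optimal, and that suboptimal stationary points exist.
- Zheng, Sun, Fazel and Li [4] used $H_{11}$ to turn some degenerate saddles into strict saddles.
- Li, Li, Ni and Zhang [1, Theorem 4.5] proved that $K$ is optimal if and only if $H\equiv0$, provided an optimal controller of order $q$ exists.
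- Zheng and Tang [2] removed that proviso and proved that every local minimum of order $n$ is optimal. They also showed that adding a random decoupled stable mode to a suboptimal controller almost surely creates negative curvature.

None of these results bounds $J(K)-J^*$.

**Known algorithms.**

- The method of [1, Theorem 6.6] converges globally. Its proved rate is sublinear, it uses closed-loop transfer matrices, and its controller order grows.
- Kraisler and Mesbahi [5] proved local linear convergence at fixed order.
- Umenberger et al. [6] proved a global sublinear rate for output estimation, where there is no feedback.
- In discrete time, the preprint [7] announces global linear convergence over input-output-history gains. Later analyses of such parameterizations obtain $O(\epsilon)$-stationary points [8], or convergence up to a truncation error on a restricted policy class [9].

I know of no earlier direct policy search for continuous-time LQG that is proved to converge to $J^*$ from every stabilizing controller while keeping the order bounded.

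## 2. New results

Let $S_c,S_o$ be the stabilizing solutions of
$$A^\top S_c+S_cA-S_cBB^\top S_c+Q=0,\qquad AS_o+S_oA^\top-S_oC^\top CS_o+W=0 .$$
Put $F=B^\top S_c$ and $L=S_oC^\top$. Let $R_c(s),R_o(s)$ be the resolvents of $A-BF$ and $A-LC$, and let $\chi_c,\chi_o$ be their characteristic polynomials. With $\mathsf B=[B\ \ L]$ and $\mathsf C=\begin{bmatrix}-F\\C\end{bmatrix}$, define
$$\mathsf U=[U_1\ \ U_2]=I+\mathsf CR_c\mathsf B,\qquad \mathsf N=\begin{bmatrix}N_1\\N_2\end{bmatrix}=I-\mathsf CR_o\mathsf B,$$
with blocks of sizes $m$ and $p$. Since $A-BF-\mathsf B\mathsf C=A-LC$, we have $\mathsf N=\mathsf U^{-1}$. This is the classical doubly coprime factorization [10]. These objects enter only the constants and the proofs.

### 2.1 A quantitative certificate

Fix any monic real Hurwitz polynomial $\lambda$ of degree $d\ge2n$, and a controllable single-input pair $(\Lambda,e)$ with characteristic polynomial $\lambda$. For each of the $m+p$ components $g_i$ of $g=(u,y)$, append to $K$ the states
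$$\dot\zeta_i=\Lambda\zeta_i+eg_i .$$
Call the resulting controller $\widetilde K$. This *bank* of filters does not affect $u$, so $J(\widetilde K)=J(K)$.

For a stabilizing $K$ of order $q$, a matrix $\Theta=\begin{bmatrix}\Theta_u\\\Theta_y\end{bmatrix}\in\mathbb R^{(m+p)\times q}$ and a *leak* $\varepsilon\ge0$, put
$$K[\Theta,\varepsilon]=(A_K-B_K\Theta_y-\varepsilon I,\ B_K,\ C_K+\Theta_u),\qquad \|\Theta\|_K^2=\operatorname{tr}(\Theta\Sigma_{22}\Theta^\top).$$
Apply these definitions to $\widetilde K$, and let $G=\nabla_\Theta J(\widetilde K[\Theta,0])|_{\Theta=0}$. The natural gradient norm is
$$\gamma(K)=\max\{\langle G,\Theta\rangle:\|\Theta\|_{\widetilde K}\le1\}=\big(\operatorname{tr}G\widetilde\Sigma_{22}^{+}G^\top\big)^{1/2}.$$
Here $\widetilde\Sigma_{22}$ is the covariance of the state of $\widetilde K$, and $+$ denotes the pseudoinverse.

Let $\chi$ be any monic real Hurwitz multiple of $\chi_c\chi_o$ of degree $d$, and set
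$$\pi=\chi/\lambda,\qquad\kappa=\|\pi\|_\infty\|1/\pi\|_\infty,\qquad\mu=\frac1{\kappa\|U_1\|_\infty}\le 1.$$

**Theorem 1.** Every stabilizing controller $K$, of any order and in any realization, satisfies
$$J(K)-J^*\le\frac{\gamma(K)^2}{4\mu^2}.$$
In particular, $K$ is optimal if and only if $G=0$.

The constant does not depend on $K$ or on a sublevel set. To compare with [1], let $\lambda$ have distinct real roots $-s_1,\dots,-s_d$, and write the bank as $\dot\zeta^j=-s_j\zeta^j+g$. Then $\widetilde P=\operatorname{diag}(P,0)$, and the covariance of $(x,\xi)$ with $\zeta^j$ is $\Phi(s_j)[\Sigma_2C_K^\top\ \ \mathcal B]$. By (2), $G=[G_0\ G_1\cdots G_d]$, where
$$G_0=\begin{bmatrix}\nabla_{C_K}J\\-B_K^\top\nabla_{A_K}J\end{bmatrix},\qquad G_j=2\begin{bmatrix}I&0\\0&-B_K^\top\end{bmatrix}H(s_j)\begin{bmatrix}0&I\\C_K^\top&0\end{bmatrix}. \tag{3}$$
Thus the gradient and $2n$ samples of $H$, weighted by $\widetilde\Sigma_{22}$, bound the optimality gap.

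A longer bank makes $\kappa$ an absolute constant. Let $\rho_1,\dots,\rho_{2n}$ be the roots of $\chi_c\chi_o$, and put $z_i=(\rho_i+1)/(\rho_i-1)$. Choose $\nu$ so that all $|z_i|^\nu\le1/(4n)$. Then $\lambda=(s+1)^{2n\nu}$ and $\chi\propto\prod_i\big((s+1)^\nu-z_i^\nu(s-1)^\nu\big)$ give
$$\kappa\le\Big(\frac{4n+1}{4n-1}\Big)^{2n}\le3 .$$

### 2.2 Linear convergence at bounded order

**Compression.** Given a stabilizing $K$, first pass to its controllable part. Let $\Omega$ be one of the following matrices.

- **(S)** $\Omega=\Sigma_{12}$, the covariance of $x$ with $\xi$. This information is also used in [6].
- **(IO)** If $(C,A)$ is observable, $\Omega$ may instead be the vertical stack of the matrices $\int_0^\infty e^{-j\tau}\,\mathbb E[g(t+\tau)\xi(t)^\top]\,d\tau$, $j=1,\dots,n$. These involve only measured signals.

Choose controller coordinates in which $\Sigma_{22}=I$ and only the first $\operatorname{rank}\Omega$ columns of $\Omega$ are nonzero. Delete the other states, and pass to the controllable part again.

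**Algorithm.** Start from any stabilizing $K_0$ and any $r_0>0$. Fix $\alpha\in(0,1]$. At step $k$:

1. Attach the bank to $K_k$. Put $\varepsilon=r_k^{3/2}$ and $G=\nabla_\Theta J(\widetilde K_k[\Theta,\varepsilon])|_{\Theta=0}$.
2. Choose $\Theta$ with
$$\|\Theta\|_{\widetilde K_k}\le r_k,\qquad\langle G,\Theta\rangle\le\alpha\min\{\langle G,\Theta'\rangle:\|\Theta'\|_{\widetilde K_k}\le r_k\}. \tag{4}$$
For example, take $-G\widetilde\Sigma_{22}^+$ scaled to length $r_k$, or $0$ if $G=0$.
3. If $J(\widetilde K_k[\Theta,\varepsilon])\le J(K_k)-r_k^2$, *accept*: let $K_{k+1}$ be the compression of $\widetilde K_k[\Theta,\varepsilon]$, and let $r_{k+1}=r_k$.
4. Otherwise, or if $\widetilde K_k[0,\varepsilon]$ is not stabilizing, *reject*: let $K_{k+1}=K_k$ and $r_{k+1}=r_k/2$.

The method uses costs, policy gradients and closed-loop covariances. It needs no plant matrices and no plant-dependent step size.

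Let $a\ge1$ be an upper bound for
$$\|\mathsf U\|_\infty,\quad \|\mathsf N\|_\infty,\quad(\|\mathsf CR_c\|_2+\|\mathsf CR_c\|_\infty)\|R_c\mathsf B\|_\infty,\quad\sqrt{J(K_0)-J^*}.$$

**Theorem 2.** There are $\theta,r_*\in(0,1]$ with the following properties.

1. Every $K_k$ is stabilizing, and
$$J(K_k)-J^*\le(1-\theta^2/7)^k\,\big(J(K_0)-J^*+r_0^2\big).$$
2. Every accepted iterate has order at most $n$ under (S), and at most $n(m+p)$ under (IO).
3. If $r_0\le r_*$, every trial controller is stabilizing.

Moreover, $1/r_*$ is bounded by a universal polynomial in $a,\kappa,1/\alpha$, and $1/\theta$ by a universal polynomial in $a,\kappa,1/\alpha,1/r_0$.

Several ingredients have classical sources. Filter banks and leakage come from adaptive control [11, 12]. The covariance metric is that of the natural policy gradient for LQR [13]. The acceptance rule comes from direct search [14], and the compression is a form of covariance-equivalent reduction [15]. The main new steps are Theorem 1 and Proposition 7. The latter gives a uniform descent estimate even though a bound on $J$ does not bound the stability margin.

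### 2.3 Exact tests at stationary points

Call an eigenvalue of $A_K$ *hidden* if it is uncontrollable or unobservable.

**Theorem 3.** Let $K$ be a stationary point of $J$ among stabilizing controllers of order $q$.

**(a)** Suppose $K$ is minimal, and $H_{11}$ vanishes at $\max(n-q,0)$ distinct points $s_j$ with $\operatorname{Re}s_j>0$ and $-s_j\notin\operatorname{spec}A_K$. Then $K$ is optimal. For $q=0$, the number of points cannot be reduced.

**(b)** Suppose $q\ge n$ and every hidden eigenvalue of $A_K$ is algebraically simple. Then either $K$ is optimal, or the Hessian of $J$ at $K$ has a negative eigenvalue.

Part (b) needs neither randomization nor additional states. Simplicity cannot be dropped: [4] gives a suboptimal stationary point with $A_K=-\frac12I_2$ and zero Hessian.

Part (b) also implies the full-order theorem of [2]. At a local minimum, slightly perturb the hidden diagonal blocks of the Kalman decomposition so that the hidden eigenvalues become simple. The cost is unchanged, so the new point is again a local minimum, and (b) applies.

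## 3. Two identities

Let $RH_2$ denote the stable, strictly proper, real rational matrices, with the $H_2$ inner product. For a transfer matrix $X$, write $X_\varepsilon(s)=X(s+\varepsilon)$.

For any controller $K$, stabilizing or not, put $\mathcal L=\begin{bmatrix}L\\B_K\end{bmatrix}$ and define
$$\begin{bmatrix}\mathbf x\\\Xi\end{bmatrix}=\Phi\mathcal L,\qquad \mathbf u=C_K\Xi,\qquad \mathbf y=I+C\mathbf x,\qquad\mathbf g=\begin{bmatrix}\mathbf u\\\mathbf y\end{bmatrix},\qquad Y=F\mathbf x+\mathbf u .$$
Here $Y$ is the Youla parameter centred at the optimal controller. The equation $(sI-\mathcal A)\Phi\mathcal L=\mathcal L$ gives
$$s\Xi=A_K\Xi+B_K\mathbf y,\qquad \mathbf x=R_o\mathsf B\mathbf g,\qquad \mathsf N\mathbf g=\mathbf g-\mathsf C\mathbf x=\begin{bmatrix}Y\\I\end{bmatrix}. \tag{5}$$
The matrix $\mathcal A-\mathcal L[C\ \ 0]$ is block triangular, with diagonal blocks $A-LC$ and $A_K$. Hence
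$$\det\mathbf y=\frac{\chi_o(s)\det(sI-A_K)}{\det(sI-\mathcal A)}. \tag{6}$$

The first lemma is classical; see [10, Chapter 14].

**Lemma 4.** If $K$ is stabilizing, then $J(K)-J^*=\|Y\|_2^2$ and $\|\Theta\|_K=\|\Theta\Xi\|_2$. Moreover, $\Sigma_{22}\succ0$ if $K$ is controllable, and $P_{22}\succ0$ if $K$ is observable.

*Proof.* Substituting the Riccati equations into (1) shows that $\Sigma-\operatorname{diag}(S_o,0)$ is the controllability Gramian of $(\mathcal A,\mathcal L)$. Likewise, $P-\operatorname{diag}(S_c,0)$ is the observability Gramian of $([F\ \ C_K],\mathcal A)$. Thus $\Sigma_{22}$ is the Gram matrix of the rows of $\Xi$, and
$$J(K)=\operatorname{tr}(QS_o)+\operatorname{tr}(\mathcal L^\top P\mathcal L)=\operatorname{tr}(QS_o)+\operatorname{tr}(L^\top S_cL)+\|Y\|_2^2 .$$
The stabilizing controller $(A-BF-LC,L,-F)$ has $\Xi=\mathbf x$, and so $Y=0$. The first two terms therefore sum to $J^*$.

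If $K$ is controllable, the rows of $\Xi=(sI-A_K)^{-1}B_K\mathbf y$ are linearly independent over $\mathbb R$, so $\Sigma_{22}\succ0$. The statement about $P_{22}$ is dual. ∎

**Lemma 5.** Let $K$ be stabilizing and let $K'=K[\Theta,\varepsilon]$. Define
$$E=(\mathsf U_\varepsilon-\mathsf U)\begin{bmatrix}Y_\varepsilon\\I\end{bmatrix},\qquad T=E+(\Theta\Xi)_\varepsilon,\qquad \Psi=I+N_2T,\qquad M=N_1-Y_\varepsilon N_2 .$$
Then $MU_1=I$. If $\|N_2T\|_\infty<1$, then $K'$ is stabilizing and its Youla parameter is
$$Y'=Y_\varepsilon+MT\Psi^{-1}. \tag{7}$$

*Proof.* The identity $MU_1=I$ follows from $\mathsf N\mathsf U=I$. Let $\mathbf h=(\mathbf g+\Theta\Xi)_\varepsilon$, with blocks $\mathbf h_u,\mathbf h_y$. By (5),
$$s\Xi_\varepsilon=A_{K'}\Xi_\varepsilon+B_K\mathbf h_y,\qquad \mathbf h_u=C_{K'}\Xi_\varepsilon .$$
So $\mathbf h_u=K'(s)\mathbf h_y$, where $K'(s)$ is the transfer function of $K'$. Also $\mathbf u'=K'(s)\mathbf y'$, where primes refer to $K'$. Therefore $\mathbf h=\mathbf g'\,(\mathbf y')^{-1}\mathbf h_y$.

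On the other hand, (5) gives $\mathbf h=\mathsf U\begin{bmatrix}Y_\varepsilon\\I\end{bmatrix}+T$. Applying $\mathsf N$ to both expressions for $\mathbf h$ yields
$$(\mathbf y')^{-1}\mathbf h_y=\Psi,\qquad Y'\Psi=Y_\varepsilon+N_1T .$$
This proves (7).

Next, $\mathbf h_y=\big((I+\Theta_y(sI-A_K)^{-1}B_K)\mathbf y\big)_\varepsilon$. Take determinants in $\mathbf h_y=\mathbf y'\Psi$ and use (6) for both $K$ and $K'$. The result is
$$\det(sI-\mathcal A')=\det\Psi(s)\cdot\det((s+\varepsilon)I-\mathcal A)\cdot\frac{\chi_o(s)}{\chi_o(s+\varepsilon)}.$$
If $\|N_2T\|_\infty<1$, the right side has no zero with $\operatorname{Re}s\ge0$. ∎

The formulas in this proof depend on $\Theta$ only through $\Theta\Xi$. So the gradients $G$ annihilate all directions of seminorm zero. This justifies the pseudoinverse formulas in Section 2.

## 4. Proof of Theorem 1

The ideal perturbation is $\Theta\Xi=-U_1Y$, which by (7) gives $Y'=0$. Implementing it would require filters at the unknown roots of $\chi_c\chi_o$. The multiplier $\pi$ replaces these poles by those of the bank, at a loss of only the factor $\kappa$.

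**Lemma 6.** For every stabilizing $K$ there are $X\in RH_2$ and a constant matrix $\Theta^\circ$ such that
$$\Theta^\circ\widetilde\Xi=U_1X,\qquad\|\Theta^\circ\|_{\widetilde K}\le1,\qquad\|X\|_2\le1,\qquad\langle Y,X\rangle\ge\mu\|Y\|_2 .$$

*Proof.* We may assume $Y\ne0$. Attaching the bank changes neither $Y$ nor $\mathbf g$. The entries of $(sI-\Lambda)^{-1}e$ span the strictly proper functions with denominator $\lambda$. Hence the matrices $\Theta\widetilde\Xi$ are exactly those of the form
$$\Theta_0\Xi+Z\mathbf g,\qquad\Theta_0\text{ constant},\quad Z\text{ strictly proper},\quad\lambda Z\text{ polynomial}. \tag{8}$$
Passing to the observable part of $K$ preserves stability, $Y$ and $\mathbf g$, and can only shrink this set. So we may assume that $K$ is observable.

*Choice of $X$.* Put $\widehat Y=[F\ \ C_K]\,\pi(-\mathcal A)\,\Phi\mathcal L$. The matrix $(\pi(-s)I-\pi(-\mathcal A))\Phi(s)$ is strictly proper, and its only poles are those of $\pi(-s)$. These lie in the open right half-plane. Hence $\pi(-s)Y-\widehat Y$ is orthogonal to $RH_2$, that is,
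$$\langle Y,\pi X'\rangle=\langle\widehat Y,X'\rangle\qquad\text{for all }X'\in RH_2 .$$
Taking $X'=Y/\pi$ gives $\|Y\|_2\le\|1/\pi\|_\infty\|\widehat Y\|_2$. Taking $X'=\widehat Y$ gives $\langle Y,\pi\widehat Y\rangle=\|\widehat Y\|_2^2$. Therefore
$$X=\frac{\pi\widehat Y}{\|U_1\|_\infty\|\pi\|_\infty\|\widehat Y\|_2}$$
satisfies $\langle Y,X\rangle\ge\mu\|Y\|_2$ and $\|U_1X\|_2\le1$. Since $\|U_1\|_\infty\ge1$, also $\|X\|_2\le1$.

*Realization of $U_1X$.* The matrix $\widehat Y$ is a constant matrix times $\begin{bmatrix}\mathbf x\\\Xi\end{bmatrix}$. It therefore suffices to show that $\psi\mathbf x$ and $\psi\Xi$ have the form (8) for every entry $\psi$ of $\pi U_1$. Such a $\psi$ is proper, and $\lambda\psi$ is a polynomial divisible by $\chi_o$.

By (5), $\psi\mathbf x=(\psi R_o\mathsf B)\mathbf g$, which has the form (8).

By observability, choose $L_K$ so that $A'=A_K-L_KC_K$ has no eigenvalue at a root of $\lambda$. Then $\Xi=(sI-A')^{-1}[L_K\ \ B_K]\mathbf g$, and so
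$$\psi\Xi=\psi(A')\Xi+\big(\psi(s)I-\psi(A')\big)(sI-A')^{-1}[L_K\ \ B_K]\,\mathbf g .$$
The matrix polynomial $\lambda(s)(\psi(s)I-\psi(A'))$ has coefficients commuting with $A'$, and it vanishes at $s=A'$. It is thus divisible by $sI-A'$, so $\psi\Xi$ also has the form (8).

Hence $U_1X=\Theta^\circ\widetilde\Xi$ for some $\Theta^\circ$. Lemma 4 gives $\|\Theta^\circ\|_{\widetilde K}=\|U_1X\|_2\le1$. ∎

*Proof of Theorem 1.* Apply Lemmas 4 and 5 to $\widetilde K[t\Theta^\circ,0]$ and differentiate at $t=0$:
$$\gamma(K)\ge\langle G,\Theta^\circ\rangle=2\langle Y,MU_1X\rangle=2\langle Y,X\rangle\ge2\mu\sqrt{J(K)-J^*}.$$
Conversely, if $K$ is optimal, then so is $\widetilde K$, and $G=0$. ∎

## 5. A uniform descent estimate

The second-order error of a step is governed by $\|Y_\varepsilon\|_\infty$, which has no bound uniform in $\varepsilon$ on a sublevel set. We show that when this norm is large, the leak itself lowers the cost by enough to cover the error.

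**Proposition 7.** There are $r_*\in(0,\frac12]$ and $c_*\ge0$, with $1/r_*$ and $c_*$ bounded by universal polynomials in $a,\kappa,1/\alpha$, such that the following holds. Let $K$ be stabilizing, with $\delta:=\sqrt{J(K)-J^*}\le a$. Let $0<r\le r_*$ and $\varepsilon=r^{3/2}$. Then $\widetilde K[\Theta,\varepsilon]$ is stabilizing whenever $\|\Theta\|_{\widetilde K}\le r$. If $\Theta$ is chosen by rule (4), then
$$J(\widetilde K[\Theta,\varepsilon])\le J(K)-\alpha\mu r\delta+c_*r^2 .$$

*Proof.* We use the notation of Lemma 5 for $\widetilde K$, and write $D=\Theta\widetilde\Xi$, so that $\|D\|_2\le r$. Constants in $O(\cdot)$ are universal polynomials in $a$.

*Step 1: the effect of the shift.* Let $\eta$ be the impulse response of $Y$, and put
$$\Gamma=\delta^2-\|Y_\varepsilon\|_2^2=\int_0^\infty(1-e^{-2\varepsilon t})\|\eta(t)\|_F^2\,dt,\qquad\beta=1+\|Y_\varepsilon\|_\infty .$$
For $X\in RH_2$, Parseval's identity and Cauchy–Schwarz give
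$$\|X_\varepsilon\|_2\le\|X\|_2,\qquad\|X_\varepsilon\|_\infty\le\frac{\|X\|_2}{\sqrt{2\varepsilon}},\qquad|\langle Y,X\rangle-\langle Y_\varepsilon,X_\varepsilon\rangle|\le\sqrt\Gamma\,\|X\|_2 . \tag{9}$$
We also have $\|Y_\varepsilon\|_\infty\le\int_0^\infty e^{-\varepsilon t}\|\eta(t)\|_F\,dt$. Split this integral at $t=1$ and apply Cauchy–Schwarz to each part:
$$\|Y_\varepsilon\|_\infty\le\delta+\sqrt\Gamma\Big(\int_1^\infty\frac{e^{-2\varepsilon t}}{1-e^{-2\varepsilon t}}\,dt\Big)^{1/2}\le a+\Big(\frac{\Gamma\log(1/\varepsilon)}{2\varepsilon}\Big)^{1/2}.$$
The last step uses $1-e^{-2\varepsilon}\ge\varepsilon$ for $\varepsilon\le\frac12$. Since $\varepsilon=r^{3/2}$ and $\log(1/\varepsilon)\le6r^{-1/4}$, we obtain
$$\beta^2r^2\le8a^2r^2+6r^{1/4}\Gamma . \tag{10}$$

*Step 2: stability.* By the resolvent identity, $\mathsf U_\varepsilon-\mathsf U=-\varepsilon\,\mathsf CR_c\,(R_c\mathsf B)_\varepsilon$. Its $H_2$ and $H_\infty$ norms are therefore at most $a\varepsilon$. Together with (9), this gives
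$$\|E\|_2\le2a^2\varepsilon,\qquad\|E\|_\infty\le2a^2\sqrt\varepsilon,\qquad\|T\|_2\le3a^2r,\qquad\|T\|_\infty\le3a^2r^{1/4}.$$
Require $r_*\le(6a^3)^{-4}$. Then $\|N_2T\|_\infty\le\frac12$. So $\widetilde K[\Theta,\varepsilon]$ is stabilizing by Lemma 5, and $\|\Psi^{-1}\|_\infty\le2$.

*Step 3: linearization.* Note that $\|M\|_\infty\le a\beta$. Define the linear functional $\ell(Z)=2\langle Y_\varepsilon,MZ\rangle$, and put $f(\Theta)=J(\widetilde K[\Theta,\varepsilon])-J^*$. By (7),
$$f(\Theta)=\delta^2-\Gamma+\ell(T)-2\langle Y_\varepsilon,MTN_2T\Psi^{-1}\rangle+\|MT\Psi^{-1}\|_2^2 .$$
In each of the last two terms, bound the two factors $T$ in $L_2$ and all other factors in $L_\infty$. Since $|\ell(E)|=O(\delta\beta\varepsilon)$, we get
$$f(\Theta)=\delta^2-\Gamma+\ell(D_\varepsilon)+O(\delta\beta\varepsilon+\beta^2r^2). \tag{11}$$

Put $\Psi_0=I+N_2E$. Differentiating the squared norm of (7) at $\Theta=0$ gives
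$$\langle G,\Theta\rangle=2\Big\langle Y_\varepsilon+ME\Psi_0^{-1},\ M(I-E\Psi_0^{-1}N_2)\,D_\varepsilon\,(I-N_2E\Psi_0^{-1})\Big\rangle .$$
Expand the right side. Each term other than $\ell(D_\varepsilon)$ contains $D_\varepsilon$, at least one factor $E$, and exactly two factors from $\{Y_\varepsilon,M\}$. Bound $D_\varepsilon$ and one $E$ in $L_2$, and the remaining factors in $L_\infty$. For every $\Theta$ with $\|\Theta\|_{\widetilde K}\le r$, this gives
$$\langle G,\Theta\rangle=\ell(D_\varepsilon)+O(\beta^2r^2). \tag{12}$$

*Step 4: comparison.* Take $X$ and $\Theta^\circ$ from Lemma 6. By $MU_1=I$ and (9),
$$\ell\big((U_1X)_\varepsilon\big)=2\langle Y_\varepsilon,X_\varepsilon\rangle+\ell\big(((U_1)_\varepsilon-U_1)X_\varepsilon\big)\ge2\mu\delta-2\sqrt\Gamma-O(\delta\beta\varepsilon).$$
Rule (4) gives $\langle G,\Theta\rangle\le\alpha\langle G,-r\Theta^\circ\rangle$. Apply (12) to both sides and substitute into (11). For some $c_1=O(1)$,
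$$f(\Theta)\le\delta^2-\Gamma-2\alpha\mu r\delta+2r\sqrt\Gamma+c_1(\delta\beta r^{3/2}+\beta^2r^2).$$
The AM–GM inequality and $\delta\le a$ give
$$2r\sqrt\Gamma\le\tfrac12\Gamma+2r^2,\qquad c_1\delta\beta r^{3/2}\le\alpha\mu r\delta+\frac{c_1^2a}{4\alpha\mu}\beta^2r^2 .$$
Put $c_2=c_1+c_1^2a/(4\alpha\mu)$. By (10),
$$f(\Theta)\le\delta^2-\alpha\mu r\delta+(2+8a^2c_2)r^2-\big(\tfrac12-6c_2r^{1/4}\big)\Gamma .$$
Require also $r_*\le(12c_2)^{-4}$, and set $c_*=2+8a^2c_2$. The polynomial bounds follow from $1/\mu\le\kappa a$. ∎

## 6. Proof of Theorem 2

**Lemma 8.** The compression of a stabilizing controller $K$ is stabilizing. It has order at most $\operatorname{rank}\Omega$ and cost at most $J(K)$.

*Proof.* Passing to the controllable part preserves stability and cost. It makes $\Sigma_{22}\succ0$ by Lemma 4. Under a change of coordinates $\xi\mapsto S\xi$, the matrix $\Omega$ becomes $\Omega S^\top$. So the required coordinates are obtained by whitening $\xi$ and then rotating it.

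We claim that $\ker\Omega\subseteq\ker\Sigma_{12}$. This is trivial for (S). For (IO), the $j$th block of $\Omega$ is
$$\begin{bmatrix}0&C_K\\C&0\end{bmatrix}\Phi(j)\Sigma_2 .$$
Suppose $\Omega z=0$, and write $\Phi(j)\Sigma_2z=(x_j,\xi_j)$. Then $Cx_j=0$ and $C_K\xi_j=0$, so $(jI-A+LC)x_j=\Sigma_{12}z$. Thus $CR_o(s)\Sigma_{12}z$ vanishes at $n$ points. Its numerators have degree less than $n$, so it vanishes identically. Observability gives $\Sigma_{12}z=0$, proving the claim.

In the chosen coordinates, therefore, $\Sigma=\operatorname{diag}(\Sigma',I)$, where $\Sigma'$ corresponds to $x$ and the retained states. Let $K'$ be the truncated controller, with closed-loop matrix $\mathcal A'$. The leading block of (1) and the formula for $J$ give
$$\mathcal A'\Sigma'+\Sigma'\mathcal A'^\top+W_{K'}=0,\qquad\operatorname{tr}(Q_{K'}\Sigma')\le J(K).$$
Hence, for all $\tau>0$,
$$\int_0^\tau e^{\mathcal A't}W_{K'}e^{\mathcal A'^\top t}\,dt=\Sigma'-e^{\mathcal A'\tau}\Sigma'e^{\mathcal A'^\top\tau}\preceq\Sigma'. \tag{13}$$

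Let $K''$ be the controllable part of $K'$, with state space $\mathcal R$. The subspace $\mathbb R^n\times\mathcal R$ is $\mathcal A'$-invariant and contains the range of $W_{K'}$. The restriction of $\mathcal A'$ to it is the closed-loop matrix $\mathcal A''$ of $K''$. So (13) bounds the finite-time Gramians of $K''$.

Suppose $(z_1,z_2)$ is a left eigenvector of $\mathcal A''$ with eigenvalue $s$, where $\operatorname{Re}s\ge0$. Boundedness of the Gramians forces $z_1^*W=0$ and $z_2^*B_{K''}=0$. Then $z_1^*A=sz_1^*$, so $z_1=0$ by stabilizability of $(A,W^{1/2})$. Next $z_2^*A_{K''}=sz_2^*$, so $z_2=0$ by controllability. This is a contradiction.

Thus $K''$ is stabilizing, and (13) gives $J(K'')\le\operatorname{tr}(Q_{K'}\Sigma')\le J(K)$. ∎

*Proof of Theorem 2.* Put $\delta_k=\sqrt{J(K_k)-J^*}$. By Lemma 8, all iterates are stabilizing and $\delta_{k+1}\le\delta_k\le a$. Part 2 follows from Lemma 8, and part 3 from Proposition 7. For the rate, set
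$$\theta=\min\Big\{\frac{r_0}a,\ \frac{r_*}a,\ \frac{\alpha\mu}{c_*+1}\Big\}.$$
By Proposition 7, step $k$ is accepted whenever $r_k\le\theta\delta_k$.

It follows that $r_k\ge\theta\delta_k/2$ for all $k$. Indeed, this holds at $k=0$, an acceptance preserves it, and a rejection occurs only when $r_k>\theta\delta_k$.

Let $V_k=\delta_k^2+r_k^2$. Then $V_k\le5r_k^2/\theta^2$. An acceptance lowers $V_k$ by at least $r_k^2$, and a rejection lowers it by $\frac34r_k^2$. Hence
$$V_{k+1}\le\big(1-\tfrac{3}{20}\theta^2\big)V_k\le(1-\theta^2/7)V_k .\qquad∎$$

**A gradient-free variant.** Take an orthonormal basis of the space of matrices $\Theta$ modulo directions of seminorm zero, and let $N$ be its size. One of the $2N$ signed basis vectors, scaled to length $r_k$, satisfies (4) with $\alpha=N^{-1/2}$. So one may try all of them and keep the cheapest. Compression keeps $N$ bounded, and the same proof gives linear convergence from costs and covariances alone.

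## 7. Proof of Theorem 3

**(a)** By Lemma 4, $\operatorname{rank}\Sigma_2=q$ and $\dim\ker P_2=n$. Stationarity gives $P_2\Sigma_2=0$, $P_2\mathcal B=0$ and $\mathcal C\Sigma_2=0$. The equations (1) give
$$\mathcal A\Sigma_2=-\Sigma_2A_K^\top-\mathcal BB_K^\top,\qquad P_2\mathcal A=-A_K^\top P_2-C_K^\top\mathcal C . \tag{14}$$

Let $k=\max(n-q,0)$ and $X_j=\Phi(s_j)\mathcal B$. Then $\mathcal AX_j=s_jX_j-\mathcal B$ and $\mathcal CX_j=0$. Multiplying the second identity in (14) by $X_j$ gives $(s_jI+A_K^\top)P_2X_j=0$, so $P_2X_j=0$.

Let $\mathcal N_j$ be the complex column span of $[\Sigma_2\ X_1\cdots X_j]$. We have shown that
$$\mathcal N_k\subseteq\ker\mathcal C\cap\ker P_2,\qquad\operatorname{im}\mathcal B\subseteq\ker P_2,\qquad\mathcal A\mathcal N_k\subseteq\mathcal N_k+\operatorname{im}\mathcal B .$$

Suppose that $\operatorname{im}\mathcal B\not\subseteq\mathcal N_k$. We claim that every inclusion $\mathcal N_{j-1}\subseteq\mathcal N_j$ is then strict. If $\mathcal N_{j-1}=\mathcal N_j$, the space $\mathcal M=(s_jI-\mathcal A)\mathcal N_{j-1}$ contains $\operatorname{im}\mathcal B$. Modulo $\operatorname{im}\mathcal B$,
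$$(s_jI-\mathcal A)\Sigma_2\equiv\Sigma_2(s_jI+A_K^\top),\qquad(s_jI-\mathcal A)X_i\equiv(s_j-s_i)X_i\quad(i<j).$$
So $\mathcal M$ contains $\mathcal N_{j-1}+\operatorname{im}\mathcal B$, whose dimension exceeds $\dim\mathcal N_{j-1}=\dim\mathcal M$. This is impossible, which proves the claim.

Consequently $\dim(\mathcal N_k+\operatorname{im}\mathcal B)\ge q+k+1>n$, contradicting $\dim\ker P_2=n$.

Thus $\mathcal N_k$ contains $\operatorname{im}\mathcal B$ and is $\mathcal A$-invariant, so $H\equiv0$. By (3) and Theorem 1, $K$ is optimal.

For sharpness, take $m=p=1$, $A=-\operatorname{diag}(1,\dots,n)$, $Q=W=-2A$ and $q=0$. Then $P=\Sigma=I$ and
$$H_{11}(s)=\sum_{i=1}^n\frac{B_iC_i}{s+i}.$$
Choose $B$ and $C$ so that this function is nonzero and has $n-1$ prescribed positive zeros. The controller is not optimal, by (3) and Theorem 1.

**(b)** Suppose the Hessian is positive semidefinite. A similarity transformation is an invertible linear change of parameters, so it preserves both this property and stationarity.

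Because the hidden eigenvalues $-s_j$ are simple, we may take $K$ to be a parallel connection of a minimal controller $\widehat K$, of order $\widehat q$, and $q-\widehat q$ modes $c_jb_j^\top/(s+s_j)$. Nonreal modes occur in conjugate pairs, and for each $j$ either $b_j=0$ or $c_j=0$. The numbers $-s_j$ are distinct and are not eigenvalues of $A_{\widehat K}$. They are closed-loop eigenvalues, so $\operatorname{Re}s_j>0$.

On stabilizing controllers the cost depends only on the transfer function. Hence $\widehat K$ is stationary. From now on, $H_{11}$, $\Phi$ and $\mathcal B$ refer to $\widehat K$.

Fix $j$. Let $\phi(Z)$ be the cost of $\widehat K(s)+Z/(s+s_j)$, where $Z$ is real if $s_j$ is real. If $s_j$ is nonreal, let $Z$ be complex and add the conjugate term. Realize the added term by $\dot\zeta=-s_j\zeta+y$, with output $Z\zeta$. This shows that $\phi$ is smooth near $0$. At $Z=0$ we have $\mathbb E[(x,\xi)\zeta^\top]=\Phi(s_j)\mathcal B$, so (2) gives
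$$\phi'(0)[Z]=\sigma\operatorname{Re}\operatorname{tr}\big(Z^\top H_{11}(s_j)\big),$$
with $\sigma=2$ for real $s_j$ and $\sigma=4$ otherwise.

Suppose $c_j=0$. Along the line $(b_j+tb,\ tc)$ in parameter space, the cost is $\phi(tcb_j^\top+t^2cb^\top)$. Its second derivative at $t=0$ is
$$\phi''(0)[cb_j^\top,cb_j^\top]+2\phi'(0)[cb^\top].$$
This is nonnegative and affine in $b$. Hence $\phi'(0)[cb^\top]=0$ for all $b$ and $c$, which means $H_{11}(s_j)=0$. If instead $b_j=0$, the line $(tb,\ c_j+tc)$ gives the same conclusion.

So $H_{11}$ vanishes at $q-\widehat q\ge\max(n-\widehat q,0)$ admissible points. By (a), $\widehat K$ is optimal, and hence so is $K$. ∎

## 8. Scope

Theorem 2 needs a stabilizing initial controller and exact costs and covariances. It allows inexact search directions through $\alpha$, but gives no sample-complexity bound. Its trial controllers carry $d(m+p)$ extra states, and it makes no claim about plain gradient descent at order $n$, which can stop at suboptimal stationary points.

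The example in Section 7 shows that a bank of degree $n-1$ does not suffice for Theorem 1. The least sufficient degree therefore lies between $n$ and $2n$, and I leave its exact value open.
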